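\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\allowdisplaybreaks

\begin{document}

\title{Rarefaction waves separated by vacuum and sharp cavitation laws for the
compressible Navier--Stokes equations in one dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the large time behavior of a one-dimensional isentropic gas with
constant viscosity when the Riemann solution joining its end states contains a
vacuum. For all $\gamma>1$ and for data of any size, the density and the velocity
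converge uniformly on the whole line. In the vacuum region $t\rho(t,t\xi)$ tends
to a positive profile, and the minimum of the density decays exactly like $1/t$.
For $1<\gamma<3$ the mass contained in this region is of order
$t^{(\gamma-1)/2\gamma}$ and the maximum of the density there is of order
$t^{-1/\gamma}$. The proof combines a maximum principle for averages of the
effective velocity with a relative energy whose weight is singular at the vacuum.
\end{abstract}

\section{Introduction}

The motion of a viscous isentropic gas on the line is governed by
\begin{equation}\label{NS}
\begin{cases}
\p_t\rho+\p_x(\rho u)=0,\\
\p_t(\rho u)+\p_x(\rho u^2)+\p_xP(\rho)=\p_{xx}u,\\
(\rho,u)|_{t=0}=(\rho_0,u_0),
\end{cases}
\end{equation}
where $\rho$ is the density, $u$ the velocity and $P(\rho)=\rho^\gamma$,
$\gamma>1$, the pressure. The viscosity is constant and has been set to $1$ by a
dilation of $(t,x)$. The data tend to $(\rho_\pm,u_\pm)$ at $\pm\infty$, with
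$\rho_\pm>0$. We put
\[
\theta=\frac{\gamma-1}{2},\quad c(\rho)=\sqrt{\gamma}\,\rho^{\theta},\quad
\lambda_\pm=u_\pm\pm c(\rho_\pm),\quad
a=u_-+\frac{c(\rho_-)}{\theta},\quad b=u_+-\frac{c(\rho_+)}{\theta},
\]
and we are interested in the case $a\le b$, in which the two ends move apart so
fast that an inviscid gas cannot fill the gap (see \cite{LS}). The Riemann
solution $(\rho^r,u^r)(\xi)$, $\xi=x/t$, of the Euler equations is then equal to
$(\rho_-,u_-)$ for $\xi\le\lambda_-$ and to $(\rho_+,u_+)$ for $\xi\ge\lambda_+$,
while in between
\begin{equation}\label{Riemann}
c(\rho^r)=\frac{\theta}{1+\theta}\operatorname{dist}(\xi,[a,b]),\qquad
u^r=\begin{cases}
\xi+c(\rho^r)&\text{if }\lambda_-\le\xi\le a,\\
\xi&\text{if }a\le\xi\le b,\\
\xi-c(\rho^r)&\text{if }b\le\xi\le\lambda_+.
\end{cases}
\end{equation}
It consists of two rarefaction fans separated by the empty \emph{wedge}
$\{at<x<bt\}$. For the Euler equations the choice $u^r=\xi$ in the wedge is only
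a convention. A viscous gas, on the contrary, creates no vacuum in finite time
(Hoff and Smoller \cite{HSm}). It has a positive density and a well defined
velocity in the wedge, and the problem is to find out what they are.

Let us review what is known. When the two fans are separated by a state of positive
density, Matsumura and Nishihara proved uniform convergence to the Riemann
solution, first for small data \cite{MN86} and then for large data \cite{MN92}; see
also \cite{NYZ}. These works rely on a positive lower bound for the density which
is uniform in time, and no such bound can hold here. For the Euler equations,
G.-Q.~Chen \cite{Chen} proved the stability of rarefaction waves with vacuum by the
relative entropy method. For \eqref{NS}, the closest work is that of Perepelitsa
\cite{Pe}, who studied the asymptotics toward rarefaction waves and vacuum in
Lagrangian coordinates (we follow the account of his paper given in \cite{HLW}).
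In the mass variable the inviscid wedge is reduced to a single point.

A single fan bordering on a vacuum at infinity has also been considered. Jiu, Wang
and Xin \cite{JWX} obtained the uniform convergence of the density for certain
viscosities which vanish with $\rho$. For constant viscosity, Huang, Li and Wang
\cite{HLW} constructed solutions whose density and momentum converge uniformly to
such a wave as the viscosity tends to zero. Their method truncates the fan at a
small positive density. They point out that this truncation destroys the pattern
\eqref{Riemann}, and they leave open the case of two fans with a vacuum in the
middle. The general theorem of Chen and Perepelitsa \cite{CP} allows such end
states, but gives convergence almost everywhere along a subsequence.

In this paper we prove that every strong solution converges uniformly to
\eqref{Riemann}, velocity included, and we describe the gas that remains in the
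wedge. To our knowledge, neither the convergence of the velocity across the wedge
nor the laws given in Theorems \ref{T2} and \ref{T3} were known. We compare the
solution with \eqref{Riemann} itself, with no truncation and no smoothing, and show
that the relative energy (see \cite{Da,Chen}) stays bounded. We then use the
effective velocity, which satisfies
\begin{equation}\label{eff}
v=u+\frac{\p_x\rho}{\rho^2},\qquad \rho(\p_tv+u\,\p_xv)+\p_xP(\rho)=0 .
\end{equation}
This structure goes back to Kanel' \cite{Ka} and to Bresch and Desjardins
\cite{BD}. Maximum principles based on \eqref{eff} were used by Haspot \cite{Ha} and
by Burtea and Haspot \cite{BH} to bound the density from below on finite time
intervals. We apply one to the integral of $\rho v$ between two particles, a quantity
familiar from the works of Kazhikhov and Shelukhin \cite{KS} and Hoff \cite{Ho}. It
shows that particles separated by a unit mass have comparable densities at all
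times. Hence the momentum equation is uniformly parabolic near each particle once
time is measured by $d\tau=\rho\,dt$, however small $\rho$ may be. The finer results
come from a relative energy weighted by a negative power of the distance to the
wedge. This estimate is the main new tool. It reaches the viscous layer at the edges
of the wedge, whose width in $\xi$ is $t^{-\beta}$ with
\begin{equation}\label{beta}
\beta=\frac{\gamma-1}{2\gamma},\qquad\text{so that}\qquad
\frac1\beta=\frac\gamma\theta=2+\frac1\theta .
\end{equation}

\section{Main results}

Let $(\tilde\rho,\tilde u)$ be smooth and equal to $(\rho_\pm,u_\pm)$ for
$\pm x\ge1$. We assume that
\begin{equation}\label{data}
(\rho_0-\tilde\rho,\,u_0-\tilde u)\in H^1(\R),\qquad \inf\rho_0>0 .
\end{equation}
It is classical that \eqref{NS} then has a unique global strong solution (see
\cite{Ka,MN92,Ho,MV} and the Appendix). By this we mean that, for every $T$,
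$(\rho-\tilde\rho,u-\tilde u)\in C([0,T];H^1)$, $\p_xu\in L^2(0,T;H^1)$ and $1/\rho$
is bounded on $[0,T]\times\R$. We denote by $X(t,m)$ the position of the particle
issued from the point $x$ such that $\int_0^x\rho_0=m$. All constants may depend on
$\gamma$ and on the data.

\begin{theorem}\label{T1}
Let $\gamma>1$ and $a\le b$, and assume \eqref{data}. Then
\begin{equation}\label{conv}
\lim_{t\to\infty}\ \sup_{x\in\R}\Big(|\rho(t,x)-\rho^r(x/t)|+|u(t,x)-u^r(x/t)|\Big)=0 .
\end{equation}
Moreover there is $C$ such that, on the whole line,
\begin{equation}\label{bounds}
\frac1{C(1+t)}\le\rho\le C\quad\text{for }t\ge0,\qquad
|\p_xu|\le C\rho\quad\text{for }t\ge C .
\end{equation}
\end{theorem}

\begin{theorem}\label{T2}
Let $\gamma>1$ and $a<b$, and assume \eqref{data}. There is an increasing $C^1$
diffeomorphism $V:\R\to(a,b)$ such that
\begin{equation}\label{particles}
\lim_{t\to\infty}\frac{X(t,m)}t=\lim_{t\to\infty}u(t,X(t,m))=V(m)
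\qquad\text{for every }m\in\R .
\end{equation}
The positive function $R=(V^{-1})'$ tends to $+\infty$ at $a$ and at $b$. As
$t\to\infty$,
\begin{equation}\label{profile}
t\rho(t,t\xi)\to R(\xi),\qquad t\,(\p_xu)(t,t\xi)\to1
\end{equation}
locally uniformly for $\xi\in(a,b)$, and
\begin{equation}\label{minimum}
\lim_{t\to\infty}\ t\inf_{x\in\R}\rho(t,x)=\min_{(a,b)}R>0 .
\end{equation}
\end{theorem}

\begin{theorem}\label{T3}
Under the assumptions of Theorem \ref{T2}, suppose that $1<\gamma<3$. There is $C$
such that for $t\ge C$
\begin{equation}\label{mass}
\frac{t^{\beta}}C\le\int_{at}^{bt}\rho(t,x)\,dx\le Ct^{\beta},\qquad
\frac{t^{-1/\gamma}}C\le\sup_{at<x<bt}\rho(t,x)\le Ct^{-1/\gamma},
\end{equation}
and for $m\ge C$
\begin{equation}\label{edge}
\frac1{Cm}\le b-V(m)\le\frac Cm,\qquad \frac1{Cm}\le V(-m)-a\le\frac Cm .
\end{equation}
\end{theorem}

\begin{remark}
No smallness is required of the waves or of the perturbation. By \eqref{minimum} the
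lower bound in \eqref{bounds} is optimal. It has the same order as the optimal bound
for classical solutions of the isentropic Euler equations \cite{GC}.
\end{remark}

\begin{remark}
In the inviscid flow no particle enters the wedge, and the final velocity of each
particle is $a$ or $b$. According to \eqref{particles}, in the viscous flow
\emph{every} particle ends up in the wedge, and the final velocities fill $(a,b)$.
Indeed by \eqref{profile} the stress $\p_xu-P(\rho)$ inside the wedge is a tension
equivalent to $1/t$, which is not integrable in time.
\end{remark}

\begin{remark}\label{memory}
The profile $R$ depends on the data, and not only on the end states: we shall see
that it is locally Lipschitz if and only if $\rho_0$ is. The order of its
singularity does not depend on them, since \eqref{edge} says that
$\int_{V(0)}^\xi R$ is of order $(b-\xi)^{-1}$ as $\xi\to b$.
\end{remark}

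\begin{remark}
We do not obtain a rate in \eqref{conv} on the whole line. By \eqref{mass}, for
$\gamma<3$ the error on the sound speed in the wedge is exactly of order
$t^{-\beta}$. The condition $\gamma<3$ is used to make the quadratic form
\eqref{form} positive with $k=1$. We do not know whether Theorem \ref{T3} holds
for $\gamma\ge3$.
\end{remark}

The pair $(\rho^\mu,u^\mu)(t,x)=(\rho,u)(t/\mu,x/\mu)$ solves the Navier--Stokes
equations with viscosity $\mu$, and its initial value tends to the Riemann data as
$\mu\to0$. Theorems \ref{T1} and \ref{T2} therefore give the zero dissipation limit
asked for in \cite{HLW}.

\begin{corollary}
Let $\gamma>1$ and $a<b$, and assume \eqref{data}. As $\mu\to0$, $(\rho^\mu,u^\mu)$
converges to $(\rho^r,u^r)(x/t)$ uniformly on $[h,\infty)\times\R$ for every $h>0$,
and $\rho^\mu/\mu$ converges to $R(x/t)/t$ locally uniformly in the wedge.
\end{corollary}

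Sections \ref{S1}, \ref{S2} and \ref{S3} contain the proofs of the three theorems.
The Appendix collects the Lagrangian form of the equations, the relative energy
identity and the linear parabolic estimates that we quote.

\section{Proof of Theorem \ref{T1}}\label{S1}

From now on we translate time so that \emph{the data are given at $t=1$}. This does
not affect Theorems \ref{T1} and \ref{T2}; for Theorem \ref{T3} see the end of
Section \ref{S3}. The letters $C$ and $\kappa$ denote large and small positive
constants, independent of time.

\subsection{The relative energy}

We write $(\bar\rho,\bar u)=(\rho^r,u^r)(x/t)$, $\bar c=c(\bar\rho)$, $P=P(\rho)$,
$\bar P=P(\bar\rho)$ and
\[
z=\operatorname{dist}(x/t,[a,b]),\qquad
z_0=\min\Big(1,\frac{a-\lambda_-}4,\frac{\lambda_+-b}4\Big).
\]
We have $\p_x\bar u=1/t$ in the wedge, and in the two fans
\begin{equation}\label{fan}
\bar c=|\bar u-x/t|=\frac{\theta z}{1+\theta},\quad
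\bar\rho=\kappa_1z^{1/\theta},\quad
\p_x\bar u=\frac1{(1+\theta)t},\quad
(\p_t+\bar u\,\p_x)z=-\frac{\bar c}t ,
\end{equation}
where $\kappa_1$ depends only on $\gamma$. Let
\[
\psi=u-\bar u,\qquad K=\frac{\rho\psi^2}2,\qquad
\Pi=\Pi(\rho,\bar\rho)=\frac{\rho^\gamma-\bar\rho^\gamma
-\gamma\bar\rho^{\gamma-1}(\rho-\bar\rho)}{\gamma-1},\qquad \eta=K+\Pi .
\]
The derivative of $u^r$ is piecewise constant. Let $j_\xi\in[-1,1]$ be its jump at
$\xi\in\Gamma=\{\lambda_-,a,b,\lambda_+\}$. For a weight $A(t,x)$ which is bounded
and Lipschitz on bounded time intervals, we check in the Appendix that
\begin{equation}\label{identity}
\begin{aligned}
&\frac d{dt}\int A\eta\,dx+\int A(\p_x\psi)^2dx+2\int A\,\p_x\bar u\,(K+\theta\Pi)\,dx\\
&\qquad=\int\Big[(\p_tA+u\,\p_xA)\eta+\p_xA\,\psi\,(P-\bar P-\p_x\psi)\Big]dx
+\frac1t\sum_{\xi\in\Gamma}j_\xi\,(A\psi)(t,t\xi).
\end{aligned}
\end{equation}
The last term involves $\psi$ at the edges of the wedge, where $\bar\rho$ vanishes.
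We shall reach these points from inside the fans by means of the following lemma.

\begin{lemma}\label{L1}
Let $\kappa_0=\frac12\Pi(\frac12,1)$. Let $J$ be a bounded interval such that, at a
given time, $\bar\rho\ge r>0$ on $J$ and $\int_J\eta\le\kappa_0r^\gamma|J|$. Then, for
any bounded interval $J'\supset J$,
\[
\int_J\rho\ge\frac{r|J|}4,\qquad
\inf_J\psi^2\le\frac8{r|J|}\int_J\eta,\qquad
\sup_{J'}\psi^2\le\frac{16}{r|J|}\int_J\eta+2|J'|\int_{J'}(\p_x\psi)^2 .
\]
\end{lemma}

\begin{proof}
By homogeneity, $\Pi\ge2\kappa_0r^\gamma$ at the points of $J$ where
$\rho\le\bar\rho/2$. Hence $\rho\ge r/2$, and $K\ge r\psi^2/4$, on a subset of $J$ of
measure at least $|J|/2$. This gives the first two inequalities. The third follows by
the Cauchy--Schwarz inequality.
\end{proof}

\begin{proposition}\label{P1}
Let $E=\int\eta\,dx$ and $D=\int(\p_x\psi)^2dx$. Then
$\sup_{t\ge1}E+\int_1^\infty D\,dt\le C$.
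\end{proposition}

\begin{proof}
With $A=1$, \eqref{identity} reads $E'+D+G=S$, where
\[
G=2\int\p_x\bar u\,(K+\theta\Pi)\,dx\ge\frac\kappa t\int_{\lambda_-t}^{\lambda_+t}\eta\,dx,
\qquad
S=\frac1t\sum_{\xi\in\Gamma}j_\xi\,\psi(t,t\xi)=-\int\p_x\bar u\,\p_x\psi\,dx .
\]
Fix $t$ and put $s=\max(t^{-\beta},NG^{\beta/(1+\beta)})$, where $N$ is a large
constant. We claim that
\begin{equation}\label{source}
|S|\le\frac D2+\frac{Cs}t .
\end{equation}
If $s>z_0$, this follows from $\int(\p_x\bar u)^2dx\le C/t$. If $s\le z_0$, each point
$t\xi$, $\xi\in\Gamma$, is an endpoint of an interval $J'$ of length $2st$ contained in
a fan, and $J'$ contains an interval $J$ of length $st$ on which $z\ge s$. With
$r=\kappa_1s^{1/\theta}$ we have, by \eqref{beta},
\[
\int_J\eta\le CtG\le Ct\,(s/N)^{1+1/\beta},\qquad
r^\gamma|J|=\kappa_1^\gamma\,t\,s^{1+1/\beta},\qquad
r|J|=\kappa_1\,t\,s^{1/\beta-1}.
\]
For $N$ large Lemma \ref{L1} applies and gives $\psi(t,t\xi)^2\le Cs^2+4stD$, whence
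\eqref{source}. By Young's inequality $Cs/t\le G/2+Ct^{-1-\beta}$. Therefore
$E'+\frac12(D+G)\le Ct^{-1-\beta}$, and it remains to integrate.
\end{proof}

\subsection{The effective velocity and uniform estimates for the density}

When a function is written with the argument $m$, it is evaluated at $x=X(t,m)$, and a
dot denotes the time derivative at fixed $m$. Thus $dm=\rho\,dx$,
$v=u+\p_m\log\rho$, and \eqref{eff} becomes $\dot v=-\p_mP$. Integrating between two
particles, we get
\begin{equation}\label{twopoint}
\frac d{dt}\left(\log\frac{\rho(t,m_2)}{\rho(t,m_1)}+\int_{m_1}^{m_2}u\,dm\right)
=P(t,m_1)-P(t,m_2).
\end{equation}

\begin{proposition}\label{P2}
There is $C_0$ such that, for all $t\ge1$, $(C_0t)^{-1}\le\rho\le C_0$ and
\begin{equation}\label{harnack}
|\log\rho(t,m_2)-\log\rho(t,m_1)|\le C_0|m_2-m_1|^{1/2}
\qquad\text{if }|m_2-m_1|\le1 .
\end{equation}
\end{proposition}

\begin{proof}
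Call $Q$ and $I$ the two terms in the parenthesis of \eqref{twopoint}. Since $\bar u$
is bounded and $\int\psi^2dm\le2E$, we have
$I_*:=\sup_t|I|\le C|m_2-m_1|^{1/2}$. If $Q+I>I_*$, then $Q>0$ and the right-hand side
of \eqref{twopoint} is negative. It is positive if $Q+I<-I_*$. Hence
$|Q+I|\le|Q(1)|+I_*$ at all times. As $\p_m\log\rho(1,\cdot)\in L^2$, this proves
\eqref{harnack}.

If $\rho(t,m)$ is large, \eqref{harnack} gives
$E\ge\int_m^{m+1}\Pi\rho^{-1}dm'\ge\kappa\rho(t,m)^{\gamma-1}$, so $\rho$ is bounded.
Next let $\phi\ge0$ be smooth, supported in $(0,1)$ and of integral $1$. Since
$\p_mu$ is the time derivative of $1/\rho$,
\[
\frac d{dt}\int\frac{\phi(m'-m)}{\rho(t,m')}\,dm'=-\int\phi'(m'-m)\,u(t,m')\,dm'\le C .
\]
Using \eqref{harnack} once more, we obtain $1/\rho(t,m)\le Ct$.
\end{proof}

\subsection{Regularity in the proper time of a particle}

Let $T_1=e^{3C_0}$, $t_*\ge T_1$ and $m_*\in\R$. We introduce the variables
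\begin{equation}\label{proper}
y=m-m_*,\qquad \tau=\int_{t_*}^t\rho(t',m_*)\,dt' .
\end{equation}
Because $\rho\ge(C_0t)^{-1}$, all the values $\tau\in[-3,0]$ are attained, at times
$t\in[t_*/T_1,t_*]$. The momentum equation becomes
\begin{equation}\label{parabolic}
\p_\tau u=\p_y(\alpha\,\p_yu-f),\qquad
\alpha=\frac{\rho(t,m)}{\rho(t,m_*)},\qquad f=\alpha^\gamma\rho(t,m_*)^{\gamma-1}.
\end{equation}
For $L\ge1$ we set $Q_i=[-i,0]\times[-iL,iL]$, $i=1,2,3$.

\begin{lemma}\label{L2}
For each $L\ge1$ there is $\nu>0$ such that $u$ and $\p_yu$ are bounded in
$C^{\nu/2,\nu}(Q_1)$, uniformly with respect to $t_*\ge T_1$ and $m_*\in\R$.
\end{lemma}

\begin{proof}
All the bounds below are uniform in $(t_*,m_*)$. By Proposition \ref{P2}, the functions
$\alpha$, $1/\alpha$ and $f$ are bounded on $Q_3$ and $\frac12$-H\"older in $y$. By
Proposition \ref{P1}, $u$ is bounded in $L^2(Q_3)$. Theorem \ref{linear}(i) of the
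Appendix bounds $u$ in $C^{\nu/2,\nu}(Q_2)$ and $\p_yu$ in $L^2(Q_2)$.

It remains to see that $\alpha$ and $f$ are $\frac\nu2$-H\"older in $\tau$ on $Q_2$, since
Theorem \ref{linear}(ii) then applies. For $\alpha$ this follows from \eqref{twopoint},
which reads
\[
\p_\tau\Big(\log\alpha+\int_0^yu\,dy'\Big)=f(\tau,0)-f(\tau,y).
\]
With $\phi$ as above, $\p_\tau\int\phi\log\rho\,dy=-\int\phi\,\alpha\,\p_yu\,dy$ is bounded
in $L^2(-2,0)$. Hence
$\log\rho(t,m_*)=\int\phi\,(\log\rho-\log\alpha)\,dy$ has a bounded $\frac\nu2$-H\"older
seminorm in $\tau$. Since $\rho\le C_0$, so does $\rho(t,m_*)^{\gamma-1}$, and therefore
so does $f$.
\end{proof}

In particular $\p_mu=\rho^{-1}\p_xu$ is bounded for $t\ge T_1$, which completes the
proof of \eqref{bounds}.

\subsection{Uniform convergence}

Let $t_n\to\infty$ and $x_n=X(t_n,m_n)$ be arbitrary. It suffices to show that $\psi$ and
$\rho-\bar\rho$ tend to $0$ at $(t_n,x_n)$ along a subsequence. We denote by
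$\rho_n,u_n,\psi_n$ the functions $\rho,u,\psi$ in the variables \eqref{proper} centered
at $(t_n,m_n)$, on the strip $[-1,0]\times\R$.

We have $|\p_t\bar u|+|\p_x\bar u|\le C/t$, $1/\rho\le C_0t$, and $u$ is bounded. So the
derivatives of $\bar u$ with respect to $\tau$ and $y$ are bounded. By Lemma \ref{L2}, a
subsequence of $\psi_n$ converges locally uniformly to a continuous function $\psi_*$.
Since $D=\int\rho(\p_m\psi)^2dm$ and $\rho\,dt=\alpha\,d\tau$,
\[
\int_{-1}^0\int_{-L}^L(\p_y\psi_n)^2\,dy\,d\tau\le C_L\int_{t_n/T_1}^\infty D\,dt
\longrightarrow0 .
\]
Thus $\psi_*$ does not depend on $y$. But $\int_\R\psi_*^2\,dy\le2\sup E$, so $\psi_*=0$.
In particular $\psi(t_n,x_n)\to0$.

We may assume that $\rho(t_n,x_n)\to\rho_*$ and $\bar\rho(t_n,x_n)\to\bar\rho_*$. We
claim that $\rho_n(0,\cdot)\to\rho_*$ locally uniformly. If $\rho_*=0$, this follows from
\eqref{harnack}. Let $\rho_*>0$. By \eqref{harnack} and the equation
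$\p_\tau\log\rho=-\alpha\,\p_yu$, a subsequence of $\rho_n$ converges locally uniformly to
a positive continuous function $\rho_\infty$. The derivatives of $\bar u$ in $\tau$ and
$y$ are now $O(1/t_n)$ on compact sets. Hence $\p_yu_n\to0$ in $L^2_{loc}$ and
$\p_\tau u_n\to0$ in the sense of distributions. Passing to the limit in
\eqref{parabolic} gives $\p_y(\rho_\infty^\gamma)=0$, and the claim follows.

Since $\rho\le C_0$, the claim implies that $\rho(t_n,x_n+\cdot)\to\rho_*$ locally
uniformly. Likewise $\bar\rho(t_n,x_n+\cdot)\to\bar\rho_*$, because $\rho^r$ is uniformly
continuous. Therefore $2L\,\Pi(\rho_*,\bar\rho_*)\le\sup E$ for every $L$, and
$\rho_*=\bar\rho_*$. Theorem \ref{T1} is proved.

\section{Proof of Theorem \ref{T2}}\label{S2}

\subsection{A relative energy with a singular weight}

We now show that the part of the relative energy located near the wedge decays
algebraically. Let
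\[
k=1\ \text{ if }\gamma<3,\qquad k=\frac1{1+\theta}\ \text{ if }\gamma\ge3,\qquad
\frac1\omega=\frac1\beta+2(1-k).
\]
Then $\omega\le\beta=\theta/(1+2\theta)$, with equality if $\gamma<3$, and in both cases
\begin{equation}\label{exponents}
k(1+\theta)<2,\qquad k\omega<\frac{\min(1,\theta)}{1+\theta}.
\end{equation}
For $\e\in(0,1)$ we define
\[
\delta(t)=(\e^2t)^{-\omega},\qquad
A=\big(\min(\max(z,\delta),z_0)\big)^{-k},\qquad
F=\int A\eta\,dx,\qquad \cD=\int A(\p_x\psi)^2dx .
\]
We only consider times $t\ge t_0$, where $\delta(t_0)=z_0$. Note that $t_0\ge\e^{-2}$ and
$A\ge1$. For $\delta(t)\le s\le z_0$, we call \emph{block of size $s$} each of the two
intervals, of length $st$, which form the set $\{s\le z\le2s\}$.

\begin{proposition}\label{P3}
If $\e$ is small enough, then for all $t\ge t_0$
\begin{equation}\label{weighted}
F(t)+\int_t^{2t}\cD\,dt'\le C,
\end{equation}
and every block $B$ of size $s$ satisfies
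\begin{equation}\label{block}
\int_B\rho\,dx\ge\kappa\,t\,s^{1+1/\theta},\qquad \inf_B|\psi|\le Cs .
\end{equation}
\end{proposition}

\begin{proof}
Let $F_*\ge1$, to be chosen later. We work on a time interval starting at $t_0$ on which
$F\le F_*$, and we assume that $\e F_*$ is small. The constants in this proof depend
neither on $\e$ nor on $F_*$. We write \eqref{identity} as
\begin{equation}\label{identity2}
F'+\cD+\int\mathcal G\,dx=-\int\p_xA\,\psi\,\p_x\psi\,dx
+\frac1t\sum_{\xi\in\Gamma}j_\xi\,(A\psi)(t,t\xi),
\end{equation}
where
$\mathcal G=2A\,\p_x\bar u\,(K+\theta\Pi)-(\p_tA+u\,\p_xA)\eta-\p_xA\,\psi\,(P-\bar P)$.

\medskip\noindent\emph{Step 1: the quadratic terms.}
Where $z>z_0$ the weight is constant and $\mathcal G\ge0$. Where $z<\delta$ we have
$\p_xA=0$, $\p_tA=k\omega A/t$ and $\p_x\bar u\ge1/((1+\theta)t)$, so that
$\mathcal G\ge\kappa A\eta/t$ by \eqref{exponents}. Where $\delta<z<z_0$, \eqref{fan}
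gives
\[
(\p_t+\bar u\,\p_x)A=k\theta A\,\p_x\bar u,\qquad
|\p_xA|=\frac{kA}{zt}=\frac{k\theta A\,\p_x\bar u}{\bar c}.
\]
For every $q>1$ there is $C_q$ such that
\[
|P-\bar P|\le q\,\bar c\sqrt{2\rho\Pi}+C_q\Pi .
\]
Indeed by homogeneity we may take $\bar\rho=1$. The first term suffices for $\rho$ close
to $1$, by Taylor's formula, and the second suffices elsewhere. As
$|\psi|\sqrt{2\rho\Pi}=2\sqrt{K\Pi}$ and $u=\bar u+\psi$, we obtain
$\mathcal G\ge A\,\p_x\bar u\,\mathcal Q-C_qA|\psi|\eta/(zt)$ with
\begin{equation}\label{form}
\mathcal Q=(2-k\theta)K+\theta(2-k)\Pi-2qk\theta\sqrt{K\Pi}.
\end{equation}
For $q=1$ this quadratic form in $(\sqrt K,\sqrt\Pi)$ has positive diagonal
coefficients and determinant $2\theta(2-k(1+\theta))>0$. We fix $q>1$ so that it is still
positive definite. Since $\int_{\{z>z_0\}}A\eta\le z_0^{-k}E\le C$, we conclude that
\begin{equation}\label{step1}
\int\big(\mathcal G+\p_xA\,\psi\,\p_x\psi\big)dx\ge\frac{\kappa F}t-\frac Ct-C\mathcal E,
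\qquad
\mathcal E=\int_{\{\delta<z<z_0\}}\frac{A|\psi|}{zt}\big(\eta+|\p_x\psi|\big)dx .
\end{equation}

\medskip\noindent\emph{Step 2: the error $\mathcal E$.}
Let $B$ be a block of size $s$. On $B$ we have $(2s)^{-k}\le A\le s^{-k}$ and
$\bar\rho\ge r:=\kappa_1s^{1/\theta}$. We put
\[
E_B=\int_B\eta\,dx\le2F_*s^k,\qquad N_B=\int_B(\p_x\psi)^2dx+\frac{E_B}t .
\]
Every point of $B$ belongs to an interval $J\subset B$ of length
$\e s^{2-k}t\le st$. Since $s\ge\delta$, we have $ts^{1/\omega}\ge\e^{-2}$, and therefore
\[
r^\gamma|J|=\kappa_1^\gamma\,\e\,t\,s^{1/\omega+k}\ge\frac{\kappa s^k}\e,\qquad
r|J|=\kappa_1\,\e\,t\,s^{1/\omega+k-2}\ge\frac{\kappa s^{k-2}}\e .
\]
As $\e F_*$ is small, Lemma \ref{L1} applies to $J$, and also to $B$. It yields
\eqref{block} and
\[
\sup_B\psi^2\le C\e\,s^{2-k}\,t\,N_B .
\]
On the other hand, using $s\le s^k$,
\[
\int_B\big(\eta+|\p_x\psi|\big)dx\le\sqrt{E_B}\sqrt{tN_B}+\sqrt{stN_B}
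\le C\sqrt{F_*s^k\,t\,N_B}.
\]
The contribution of $B$ to $\mathcal E$ is thus at most $C\sqrt{\e F_*}\,s^{-k}N_B$.
Summing over the blocks of sizes $2^i\delta<z_0$, $i\ge0$, we find
\begin{equation}\label{step2}
\mathcal E\le C\sqrt{\e F_*}\,\Big(\cD+\frac Ft\Big).
\end{equation}

\medskip\noindent\emph{Step 3: the corners.}
If $\xi\in\{a,b\}$, then $A(t,t\xi)=\delta^{-k}$, and \eqref{block} with $s=\delta$ gives
$|\psi(t,t\xi)|\le C\delta+C(\delta^{1+k}t\cD)^{1/2}$. If $\xi=\lambda_\pm$, then
$A(t,t\xi)=z_0^{-k}$. We apply Lemma \ref{L1} to the adjacent interval of length $t$ on
which $\bar\rho=\rho_\pm$, as we may since $E\le C$ and $t\ge\e^{-2}$. This gives
$|\psi(t,t\xi)|\le C+C(t\cD)^{1/2}$. Since $\delta\le1$ and $k\le1$, it follows that
\begin{equation}\label{step3}
\frac1t\sum_{\xi\in\Gamma}|A\psi|(t,t\xi)\le\frac Ct+C\sqrt{\frac\cD t}
\le\frac\cD4+\frac Ct .
\end{equation}

\medskip\noindent\emph{Step 4: conclusion.}
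We insert \eqref{step1}, \eqref{step2} and \eqref{step3} in \eqref{identity2}. For
$\e F_*$ small we obtain
\begin{equation}\label{ode}
F'+\frac\cD2+\frac{\kappa_2F}t\le\frac{C_2}t ,
\end{equation}
with $\kappa_2$ and $C_2$ independent of $\e$ and $F_*$. At time $t_0$ the weight is the
constant $z_0^{-k}$. Hence $F\le\max(z_0^{-k}\sup E,\,C_2/\kappa_2)$ as long as
$F\le F_*$. We choose $F_*$ larger than this maximum, and then $\e$ small. By continuity
$F\le F_*$ for all $t\ge t_0$. Integrating \eqref{ode} over $[t,2t]$ completes the proof.
\end{proof}

The number $\e$ is now fixed, and constants may depend on it.

\subsection{Limit velocities of the particles}

The interval $\{z\le2\delta\}$ contains the wedge and the blocks of size $\delta$. Its
length is at most $Ct$, and $A\ge(2\delta)^{-k}$ on it. By \eqref{block},
$|\psi|\le C\delta+C(\delta^kt\cD)^{1/2}$ on this interval. Using \eqref{weighted} on
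each $[2^it,2^{i+1}t]$, we deduce that
\begin{equation}\label{drift}
\int_t^\infty\ \sup_{at'\le x\le bt'}|\psi(t',x)|\ \frac{dt'}{t'}\le e(t):=Ct^{-k\omega/2}.
\end{equation}
We set
\[
Y(t,m)=\frac{X(t,m)}t,\qquad g=\p_mY=\frac1{t\rho}\le C_0 .
\]
We have $t\dot Y=u-Y$, which equals $\psi$ in the wedge. Thus \eqref{drift} has the
following consequence.
\begin{itemize}
\item[$(*)$] If $t\ge t_0$ and $a+e(t)<Y(t,m)<b-e(t)$, then the particle $m$ stays in the
wedge after time $t$, and $Y(\cdot,m)$ has a limit which differs from $Y(t,m)$ by at most
$e(t)$.
\end{itemize}
Since $a<b$ and $Y(t,\cdot)$ is onto, there are two particles $m_1<m_2$ with different
limits. Then $\int_{m_1}^{m_2}g\,dm\ge\kappa$ for all $t\ge1$, and \eqref{harnack} gives,
for every $L$,
\begin{equation}\label{gbelow}
\kappa_L\le g(t,m)\le C_0\qquad\text{for }|m|\le L,\ t\ge1 .
\end{equation}
In particular $\rho(t,m)\to0$ for every $m$. By Theorem \ref{T1}, the distance from
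$Y(t,m)$ to $[a,b]$ tends to $0$. We apply this to the particles $m\pm1$, which satisfy
$|Y(t,m\pm1)-Y(t,m)|\ge\kappa_{|m|+1}$. It follows that $Y(t,m)$ stays in a compact
subset of $(a,b)$ for large $t$. By $(*)$ it has a limit $V(m)\in(a,b)$.

By \eqref{harnack} and \eqref{gbelow}, the functions $g(t,\cdot)$ are equicontinuous and
locally bounded away from $0$. Hence $Y(t,\cdot)\to V$ in $C^1_{loc}(\R)$ and $V'>0$. The
range of $V$ is an interval, which is dense in $(a,b)$ by $(*)$. So $V$ is a $C^1$
diffeomorphism onto $(a,b)$. In the wedge $u=Y+\psi$, and therefore $u(t,\cdot)\to V$
locally uniformly in $m$. This proves \eqref{particles}. As $\p_mu(t,\cdot)$ is bounded
and equicontinuous by Lemma \ref{L2}, we also have $\p_mu\to V'$ locally uniformly. Since
\[
t\rho=\frac1g,\qquad t\,\p_xu=\frac{\p_mu}g ,
\]
and $Y(t,\cdot)^{-1}\to V^{-1}$ locally uniformly in $(a,b)$, we obtain \eqref{profile}.

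\subsection{The minimum of the density}

The function $V'$ is integrable, and $\log V'$ is uniformly continuous by
\eqref{harnack}. Hence $V'\to0$ at $\pm\infty$, that is, $R\to\infty$ at $a$ and $b$.
Statement \eqref{minimum} means that $\sup_mg(t,m)\to\max V'$. In view of the local
convergence, it is enough to find, for each $h>0$, a number $L$ such that $g(t,m)\le h$
for $|m|\ge L$ and $t$ large.

Let $h'=e^{-C_0}h$ and choose $L$ with $V(L)>b-h'/2$. Suppose that $g(t,m)>h$ for some
$m\ge L$. By \eqref{harnack}, $g\ge h'$ on $[m,m+1]$. For $t$ large, independently of
$m$, this implies
\[
Y(t,m+1)\ge Y(t,L)+h'\ge b+\frac{h'}2,\qquad \rho(t,m+1)\le\frac1{h't}.
\]
Since $\rho^r$ has a positive lower bound on $[b+h'/2,\infty)$, this contradicts
\eqref{conv} for large $t$. Negative $m$ are treated in the same way, and Theorem
\ref{T2} is proved.

\medskip
Let us also justify Remark \ref{memory}. We have $\dot v=-\gamma P(v-u)$ and $u$ is
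bounded, so $v(t,m)-v(1,m)\exp(-\gamma\int_1^tP\,dt')$ is bounded. By \eqref{gbelow},
$\int_1^\infty P\,dt$ is locally bounded in $m$. Letting $t\to\infty$ in
$\p_m\log g=u-v$, we see that
\[
(\log V')'+\exp\Big(-\gamma\int_1^\infty P\,dt\Big)\,\p_m\log\rho(1,\cdot)\in L^\infty(\R).
\]
Thus $V'$, or equivalently $R$, is locally Lipschitz exactly when $\rho_0$ is.

\section{Proof of Theorem \ref{T3}}\label{S3}

Here $k=1$ and $\delta$ is a constant multiple of $t^{-\beta}$. Let
$Z_L(t)=\{z\le L\delta(t)\}$ for $L\ge1$. We have
$\rho^\gamma\le C(\Pi+\bar\rho^\gamma)$ and
$\int_{Z_L}\bar\rho^\gamma dx\le C_L\,t\,\delta^{1+1/\beta}\le C_Lt^{-\beta}$. Hence
\eqref{weighted} gives, for $t$ large,
\begin{equation}\label{layer}
\int_{Z_L(t)}\big(\rho\psi^2+\rho^\gamma\big)dx\le C_L\,t^{-\beta}.
\end{equation}
We take $t$ so large that the particle $m=0$ lies in the wedge. When dealing with
individual particles we treat $m\ge0$, the case $m\le0$ being symmetric.

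\subsection{The mass near the wedge}

Let $B=\{\delta\le z\le2\delta\}$. By H\"older's inequality and \eqref{layer},
\[
\int_B\rho\,dx\le C\,t^{-\beta/\gamma}\,(t^{1-\beta})^{1-1/\gamma}=Ct^\beta,
\qquad\text{and hence}\qquad \int_B\rho|\psi|\,dx\le C .
\]
Let $\chi\ge0$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. By
\eqref{fan}, $|(\p_t+u\,\p_x)(z/\delta)|\le C(|\psi|+\delta)/(\delta t)$ on $B$. The
continuity equation then gives
\[
\frac d{dt}\int\chi(z/\delta)\,\rho\,dx\le\frac C{\delta t}\int_B\rho\,(|\psi|+\delta)\,dx
\le Ct^{\beta-1}.
\]
Consequently there is $C_3\ge1$ such that
\begin{equation}\label{massup}
\int_{Z_1(t)}\rho\,dx\le C_3t^\beta,\qquad\text{and so}\qquad
Y(t,m)>b+\delta\quad\text{for }m>C_3t^\beta .
\end{equation}
In the other direction, by \eqref{block} a block of size $L\delta/2$, $L\ge2$, has mass at
least $\kappa L^{1+1/\theta}t^\beta$. We can therefore fix $L$ and $t_1$ such that
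\begin{equation}\label{inside}
X(t,m)\in Z_L(t)\qquad\text{for }t\ge t_1,\quad 0\le m\le4C_3t^\beta .
\end{equation}
On $Z_L$ we have $|u-Y|\le|\psi|+\bar c\le|\psi|+Ct^{-\beta}$. For $(t,m)$ as in
\eqref{inside}, \eqref{layer} thus yields
$\int_0^m|u-Y|\,dm'\le C(mt^{-\beta})^{1/2}$. The same bound holds at all later times.
Integrating $\dot Y=(u-Y)/t$ from $t$ to $\infty$, we obtain
\begin{equation}\label{frozen}
\int_0^m\big(|Y-V|+|u-V|\big)(t,m')\,dm'\le C\,(mt^{-\beta})^{1/2}
\qquad\text{for }t\ge t_1,\quad0\le m\le4C_3t^\beta .
\end{equation}

\subsection{The density in the layer and the edges of the profile}

We use a representation formula of the type introduced in \cite{KS}. Let $t\ge2t_1$ and
$0\le m\le2C_3t^\beta$. For $t'\ge t/2$ we put
\[
\Theta(t')=\log g(t',0)+\int_0^m\big(u(t',m')-V(m')\big)dm'+\int_{t'}^\infty P(t'',0)\,dt'' .
\]
By \eqref{gbelow}, $\log g(\cdot,0)$ is bounded and $P(t'',0)\le C(t'')^{-\gamma}$. Since
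$m\le4C_3(t/2)^\beta$, \eqref{frozen} applies. So $|\Theta|\le C$, uniformly in $t$ and
$m$. Identity \eqref{twopoint} between the particles $0$ and $m$ says that
$\log g(t',m)-\Theta(t')$ has derivative $P(t',m)=(t'g(t',m))^{-\gamma}$, that is,
\[
\frac d{dt'}\Big(g(t',m)^\gamma e^{-\gamma\Theta(t')}\Big)
=\gamma\,(t')^{-\gamma}e^{-\gamma\Theta(t')}.
\]
Integrating from $t/2$, we get $g(t',m)^\gamma\ge\kappa t^{1-\gamma}$ for $t'\ge t$. In
other words
\begin{equation}\label{glower}
g(t',m)\ge\kappa\,t^{-2\beta}\qquad\text{for }t'\ge t\ge2t_1,\quad0\le m\le2C_3t^\beta .
\end{equation}
Taking $t'=t$ and using \eqref{massup}, we find
\begin{equation}\label{rhoup}
\sup_{Z_1(t)}\rho\le Ct^{2\beta-1}=Ct^{-1/\gamma}.
\end{equation}
Taking instead $m=t^\beta$ and letting $t'\to\infty$, we find $V'(m)\ge\kappa m^{-2}$.
Hence $b-V(m)\ge\kappa/m$ for large $m$. For the opposite bound let $m=C_3t^\beta$. By
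\eqref{massup}, \eqref{frozen} and the monotonicity of $V$,
\[
m\,\big(b-V(2m)\big)\le\int_m^{2m}(Y-V)(t,m')\,dm'\le C .
\]
This proves \eqref{edge}.

\subsection{The lower bounds}

Let $m=ht^\beta$ with $0<h\le1$. Since $Y(t,\cdot)$ and $V$ are increasing, \eqref{frozen}
gives
\[
Y(t,2m)-V(3m)\le\frac1m\int_{2m}^{3m}(Y-V)\,dm'\le\frac{C\sqrt h}m,
\]
\[
V(m/2)-Y(t,m)\le\frac2m\int_{m/2}^m(V-Y)\,dm'\le\frac{C\sqrt h}m .
\]
We fix $h$ small. By \eqref{edge}, for all large $t$,
\begin{equation}\label{last}
b-Ct^{-\beta}\le Y(t,m)<Y(t,2m)\le b-\kappa t^{-\beta}.
\end{equation}
So the wedge contains an interval of length at most $Ct^{1-\beta}$ which carries the mass
$ht^\beta$. At some point of this interval
$\rho\ge\kappa t^{2\beta-1}=\kappa t^{-1/\gamma}$. Together with \eqref{massup} and
\eqref{rhoup}, this proves \eqref{mass}.

Finally, undoing the translation of time moves the edges of the wedge by $O(1/t)$ in the
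variable $x/t$. This is harmless, because \eqref{massup} and \eqref{rhoup} hold on all of
$Z_1$, and \eqref{last} leaves a margin $\kappa t^{-\beta}$. Theorem \ref{T3} is proved.

\section{Appendix}

\subsection*{Lagrangian coordinates}

For a strong solution $\p_xu\in L^1_{loc}(L^\infty)$, so $X(t,\cdot)$ is an increasing
bijection of $\R$, with $\dot X=u$ and $\p_mX=1/\rho$. System \eqref{NS} is equivalent to
\[
\frac{d}{dt}\,\frac1\rho=\p_mu,\qquad \dot u=\p_m(\rho\,\p_mu-P).
\]
The first equation gives $\frac d{dt}\log\rho=-\rho\,\p_mu$. Differentiating in $m$ and
adding the second equation, we obtain $\dot v=-\p_mP=-\gamma P\,(v-u)$.

We recall why the solution is global. The local existence time depends only on the $H^1$
norms in \eqref{data} and on $\inf\rho_0$. Propositions \ref{P1} and \ref{P2} hold as long
as the solution exists. On a bounded time interval they control $\rho$, $1/\rho$ and the
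$L^2$ norms of the perturbation. The equation for $v$ then bounds $\p_m\rho$ in
$L^\infty(L^2)$. Multiplying the momentum equation by $\p_{mm}u$, and using
$\|\p_mu\|_{L^\infty}^2\le2\|\p_mu\|_{L^2}\|\p_{mm}u\|_{L^2}$, bounds $\p_mu$ in
$L^\infty(L^2)$. So the solution can be continued.

\subsection*{Proof of the identity \eqref{identity}}

Let $H=\rho^\gamma/(2\theta)$ and $\bar h=\bar c^{\,2}/(2\theta)$, so that
$\Pi=H-\rho\bar h+\bar P$. The functions $\bar u$, $\bar h$ and $\bar P$ are Lipschitz for
$t\ge1$. By \eqref{Riemann} they satisfy almost everywhere, in the wedge as well as
outside,
\[
(\p_t+\bar u\,\p_x)\bar u=-\p_x\bar h,\qquad
(\p_t+\bar u\,\p_x)\bar h=-2\theta\bar h\,\p_x\bar u,\qquad
(\p_t+\bar u\,\p_x)\bar P=-\gamma\bar P\,\p_x\bar u .
\]
Writing $\mathcal Tw=\p_tw+\p_x(uw)$, we deduce from \eqref{NS} that
\begin{align*}
\mathcal TH&=-P\,\p_x\psi-2\theta H\,\p_x\bar u,&
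\mathcal T(\rho\bar h)&=\rho\psi\,\p_x\bar h-2\theta\rho\bar h\,\p_x\bar u,\\
\mathcal T\bar P&=\p_x(\psi\bar P)-2\theta\bar P\,\p_x\bar u,&
\mathcal TK&=\psi\,(\p_{xx}u-\p_xP)+\rho\psi\,\p_x\bar h-2K\,\p_x\bar u .
\end{align*}
Therefore
\[
\p_t\eta+\p_x\big(u\eta+\psi(P-\bar P)\big)+2\,\p_x\bar u\,(K+\theta\Pi)=\psi\,\p_{xx}u .
\]
We multiply by $A$ and integrate. Since $A\psi\in H^1(\R)$,
\[
\int A\psi\,\p_{xx}u\,dx=-\int\p_x(A\psi)\,\p_x\psi\,dx-\int\p_x(A\psi)\,\p_x\bar u\,dx ,
\]
and the last term, with its sign, equals $t^{-1}\sum_{\xi\in\Gamma}j_\xi(A\psi)(t,t\xi)$.
This is \eqref{identity}.

\subsection*{Linear parabolic estimates}

Lemma \ref{L2} uses the following classical interior estimates. Part (i) combines the
local energy inequality with the De Giorgi--Nash--Moser theorem
\cite[Chapter III]{LSU}, \cite[Chapter VI]{Li}. Part (ii) is the Schauder estimate for
equations in divergence form \cite[Chapter IV]{Li}.

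\begin{theorem}\label{linear}
Let $Q_i=[-i,0]\times[-iL,iL]$, and let $w$ be a weak solution of
$\p_\tau w=\p_y(\alpha\,\p_yw-f)$ in $Q_3$, with $\Lambda^{-1}\le\alpha\le\Lambda$ and
$\|f\|_{L^\infty(Q_3)}+\|w\|_{L^2(Q_3)}\le\Lambda$.
\begin{itemize}
\item[(i)] There are $\nu\in(0,\frac12)$ and $C$, depending only on $\Lambda$ and $L$,
such that $\|w\|_{C^{\nu/2,\nu}(Q_2)}+\|\p_yw\|_{L^2(Q_2)}\le C$.
\item[(ii)] If in addition $\alpha$ and $f$ have norm at most $\Lambda'$ in
$C^{\nu/2,\nu}(Q_2)$, then $\|\p_yw\|_{C^{\nu/2,\nu}(Q_1)}\le C(\Lambda,\Lambda',L)$.
\end{itemize}
\end{theorem}

\begin{thebibliography}{99}

\bibitem{BD} D. Bresch and B. Desjardins, Existence of global weak solutions for a 2D
viscous shallow water equations and convergence to the quasi-geostrophic model,
\emph{Comm. Math. Phys.} 238 (2003).

\bibitem{BH} C. Burtea and B. Haspot, New effective pressure and existence of global
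strong solution for compressible Navier--Stokes equations with general viscosity
coefficient in one dimension, \emph{Nonlinearity} 33 (2020).

\bibitem{GC} G. Chen, Optimal time-dependent lower bound on density for classical
solutions of 1-D compressible Euler equations, arXiv:1508.04337.

\bibitem{Chen} G.-Q. Chen, Vacuum states and global stability of rarefaction waves for
compressible flow, \emph{Methods Appl. Anal.} 7 (2000).

\bibitem{CP} G.-Q. Chen and M. Perepelitsa, Vanishing viscosity limit of the
Navier--Stokes equations to the Euler equations for compressible fluid flow,
\emph{Comm. Pure Appl. Math.} 63 (2010).

\bibitem{Da} C. M. Dafermos, The second law of thermodynamics and stability,
\emph{Arch. Rational Mech. Anal.} 70 (1979).

\bibitem{Ha} B. Haspot, Existence of global strong solution for the compressible
Navier--Stokes equations with degenerate viscosity coefficients in 1D,
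\emph{Math. Nachr.} 291 (2018).

\bibitem{Ho} D. Hoff, Global solutions of the equations of one-dimensional, compressible
flow with large data and forces, and with differing end states,
\emph{Z. Angew. Math. Phys.} 49 (1998).

\bibitem{HSm} D. Hoff and J. Smoller, Non-formation of vacuum states for compressible
Navier--Stokes equations, \emph{Comm. Math. Phys.} 216 (2001).

\bibitem{HLW} F. Huang, M. Li and Y. Wang, Zero dissipation limit to rarefaction wave with
vacuum for one-dimensional compressible Navier--Stokes equations,
\emph{SIAM J. Math. Anal.} 44 (2012); arXiv:1011.1991.

\bibitem{JWX} Q. Jiu, Y. Wang and Z. Xin, Vacuum behaviors around rarefaction waves to 1D
compressible Navier--Stokes equations with density-dependent viscosity,
\emph{SIAM J. Math. Anal.} 45 (2013); arXiv:1109.0871.

\bibitem{Ka} Ya. I. Kanel', On a model system of equations of one-dimensional gas motion,
\emph{Differ. Uravn.} 4 (1968).

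\bibitem{KS} A. V. Kazhikhov and V. V. Shelukhin, Unique global solution with respect to
time of initial-boundary value problems for one-dimensional equations of a viscous gas,
\emph{J. Appl. Math. Mech.} 41 (1977).

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, \emph{Linear and
Quasilinear Equations of Parabolic Type}, Amer. Math. Soc., 1968.

\bibitem{Li} G. M. Lieberman, \emph{Second Order Parabolic Differential Equations}, World
Scientific, 1996.

\bibitem{LS} T.-P. Liu and J. Smoller, On the vacuum state for the isentropic gas dynamics
equations, \emph{Adv. in Appl. Math.} 1 (1980).

\bibitem{MN86} A. Matsumura and K. Nishihara, Asymptotics toward the rarefaction waves of
the solutions of a one-dimensional model system for compressible viscous gas,
\emph{Japan J. Appl. Math.} 3 (1986).

\bibitem{MN92} A. Matsumura and K. Nishihara, Global stability of the rarefaction wave of a
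one-dimensional model system for compressible viscous gas, \emph{Comm. Math. Phys.} 144
(1992).

\bibitem{MV} A. Mellet and A. Vasseur, Existence and uniqueness of global strong solutions
for one-dimensional compressible Navier--Stokes equations, \emph{SIAM J. Math. Anal.} 39
(2008).

\bibitem{NYZ} K. Nishihara, T. Yang and H. Zhao, Nonlinear stability of strong rarefaction
waves for compressible Navier--Stokes equations, \emph{SIAM J. Math. Anal.} 35 (2004).

\bibitem{Pe} M. Perepelitsa, Asymptotics toward rarefaction waves and vacuum for 1-d
compressible Navier--Stokes equations, \emph{SIAM J. Math. Anal.} 42 (2010).

\end{thebibliography}

\end{document}
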